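\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\go{\omega}
\def\wh{\widehat}
\def\ol{\overline}
\def\bc{\mathbf{c}}
\def\cI{\mathcal{I}}
\def\cA{\mathcal{A}}
\def\cU{\mathcal{U}}
\def\cY{\mathcal{Y}}
\def\cO{\mathcal{O}}
\def\ft{\mathfrak{t}}
\newcommand{\intr}{\operatorname{int}}

\begin{document}
\title{Fully Symmetric Orthonormal Wavelets and Tight Framelets\\ with Compact Support and Arbitrary Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be any finite group of $d\times d$ integer matrices. We prove that, for every dilation factor $m\ge 3$, there are real-valued compactly supported orthonormal wavelet bases of $L_2(\R^d)$, with arbitrarily high smoothness and vanishing moments, whose refinable function is invariant under $G$ and whose wavelets are permuted by $G$. The bound $m\ge3$ is sharp. For an arbitrary dilation matrix $M$ compatible with $G$, we obtain tight framelets with the same properties and at most $|\det M|+3^d-2$ generators. In dimension two we settle the existence problem completely for the groups that contain a rotation of order at least three: such orthonormal bases exist for every compatible dilation matrix, apart from six cases, in which they do not. In particular, they exist with sixfold rotational symmetry for the $\sqrt3$-refinement. For the quincunx and dyadic dilations with the full symmetry of the square, we show that the minimum number of generators of arbitrarily smooth real tight framelets with arbitrarily many vanishing moments is exactly four. The four generators can be chosen to be rotations of one function.
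\end{abstract}

\section{Introduction and motivations}\label{sec:intro}

This paper is concerned with smooth compactly supported wavelet bases that respect all the symmetries of a lattice. Let $M$ be a \emph{dilation matrix}, that is, a $d\times d$ integer matrix whose eigenvalues lie outside the closed unit disc. We write
\[
q:=|\det M|,\qquad A:=M^\top,\qquad \Lambda:=M\Z^d,\qquad \Lambda^*:=2\pi A^{-1}\Z^d .
\]
For a set $S$, let $l_0(S)$ be the space of finitely supported \emph{real} sequences on $S$. A filter $b\in l_0(\Z^d)$ has the symbol $\wh b(\go)=\sum_k b(k)e^{-ik\cdot\go}$. Filters $a,b_1,\dots,b_L$ with $\wh a(0)=1$ define compactly supported real distributions by
\begin{equation}\label{phipsi}
\wh\phi(\go):=\prod_{j\ge1}\wh a(A^{-j}\go),\qquad \wh{\psi_\ell}(A\go):=\wh{b_\ell}(\go)\wh\phi(\go).
\end{equation}
All systems $\{\phi;\psi_1,\dots,\psi_L\}$ in this paper are of this form. Such a system is a \emph{tight $M$-framelet} if the functions $\phi(\cdot-k)$ and $q^{j/2}\psi_\ell(M^j\cdot-k)$, $j\ge0$, $k\in\Z^d$, form a normalized tight frame of $L_2(\R^d)$. It is an \emph{orthonormal $M$-wavelet} if they form an orthonormal basis. By the unitary extension principle \cite{RS,Han03}, it is a tight $M$-framelet if and only if
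\begin{equation}\label{uep}
\wh a(\go)\ol{\wh a(\go+\xi)}+\sum_{\ell=1}^L\wh{b_\ell}(\go)\ol{\wh{b_\ell}(\go+\xi)}=
\begin{cases}1,&\xi\in2\pi\Z^d,\\ 0,&\xi\in\Lambda^*\setminus2\pi\Z^d.\end{cases}
\end{equation}
These equations force $L\ge q-1$ and $\sum_{\xi\in\Lambda^*/2\pi\Z^d}|\wh a(\go+\xi)|^2\le1$. If $L=q-1$, the last sum is identically $1$, and a filter $a$ with this property is called \emph{orthonormal}. We say that the system has \emph{order $r$} if all its members are in $C^r(\R^d)$ and every $\psi_\ell$ has at least $r$ vanishing moments.

A \emph{symmetry group} is a finite subgroup $G$ of $\mathrm{GL}_d(\Z)$, and $M$ is \emph{compatible} with $G$ if $MGM^{-1}=G$. We call the system \emph{$G$-symmetric about $c\in\R^d$} if for each $E\in G$ there are a permutation $\ell\mapsto\ell'$ and vectors $k_\ell\in\Z^d$ such that
\begin{equation}\label{sym}
\phi(E(\cdot-c)+c)=\phi,\qquad \psi_\ell(E(\cdot-c)+c)=\pm\psi_{\ell'}(\cdot-k_\ell),\quad \ell=1,\dots,L.
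\end{equation}
This is the mutual symmetry used in \cite{J11,Kr}. It says that the wavelet transform treats symmetric directions alike, as is required in the processing of meshes and of hexagonally sampled data.

In dimension one, symmetry and orthonormality are well understood. For dilation $2$ they lead only to Haar-type functions \cite{Dau}. For dilation factors $m\ge3$, symmetric orthonormal wavelets were constructed by Chui and Lian \cite{CL}, Han \cite{Han98}, Belogay and Wang \cite{BW} and Petukhov \cite{Pet}. Tensor products carry these results over to the symmetries of the cube, but not to those of other lattices.

Much less is known in higher dimensions. A continuous compactly supported orthonormal refinable function cannot be point symmetric for the quincunx dilation \cite{CD,Han04}, and a real one cannot be symmetric about the axes for the dyadic dilation \cite{Han04}. On the hexagonal lattice, Cohen and Schlenker \cite{CS} and Jiang \cite{J11} obtained full symmetry with biorthogonal wavelets, and Jiang \cite{J08a,J08b} found parametric families of orthogonal filter banks with threefold and sixfold symmetry. For general groups, R{\o}ysland \cite{Roy} studied symmetric orthonormal wavelets without compact support, and Krivoshein \cite{Kr} constructed symmetric dual frames without control of their smoothness. Han, Jiang, Shen and Zhuang \cite{HJSZ} constructed real quincunx tight framelets with three generators, a fully symmetric $\phi$ and arbitrarily many vanishing moments. Two of their three generators keep only one mirror symmetry. They also gave real systems with eleven generators and arbitrary smoothness.

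The list of desirable properties in \cite{HJSZ} leads to two basic questions about a compatible pair $(M,G)$.
\begin{enumerate}
\item[(i)] Are there $G$-symmetric orthonormal $M$-wavelets of every order?
\item[(ii)] If not, how many generators are needed for $G$-symmetric tight $M$-framelets of every order?
\end{enumerate}
The goal of this paper is to answer them. Theorem~\ref{thm:main} gives a positive answer to (i) for every group in every dimension when $M=mI_d$ with $|m|\ge3$, and more generally when the lattice $M\Z^d$ is sparse enough. It also bounds the number in (ii) for every pair. Theorem~\ref{thm:plane} answers (i) completely for the highly symmetric groups in the plane. Theorem~\ref{thm:tight} answers (ii) exactly for the full symmetry group of the square, which includes the setting of \cite{HJSZ}. To our knowledge, no orthonormal wavelets of arbitrarily high order with compact support and full hexagonal symmetry were previously known for any dilation.

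Our method is to approximate a smooth filter of Meyer type by finitely supported symmetric filter banks, keeping \eqref{uep} and the sum rules exact. Smooth filters for general dilations appear in \cite{Bow,BS}. The use of the Lie product formula is borrowed from the proof that polynomial loops are dense in a loop group \cite[Section 3.5]{PS}. The main difficulty is that symmetry may leave no elementary factors to multiply. We replace them by curves of filter banks, which we obtain from the implicit function theorem and a covering property of convex bodies. These are existence proofs, and they give no useful bound on the lengths of the filters.

The paper is organized as follows. Section~\ref{sec:general} treats arbitrary symmetry groups. Section~\ref{sec:plane} contains the classification in the plane, and Section~\ref{sec:tight} deals with tight framelets in the exceptional cases. The approximation theorem on which all the constructions rest is proved in Appendix~\ref{sec:proof}.

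\section{Orthonormal wavelets and tight framelets with an arbitrary symmetry group}\label{sec:general}

Let $M$ be compatible with $G$. Fix a $G$-invariant inner product on $\R^d$, and let $V$ be the closed Voronoi cell of $\Z^d$ about the origin. It is a $G$-invariant convex body with $V=-V$, and its integer translates tile $\R^d$. In particular, $\Z^d\cap\intr(2V)=\{0\}$.

\begin{theo}\label{thm:main}
Let $G$ be a symmetry group, let $M$ be compatible with $G$, and let $r\in\N$.
\begin{enumerate}
\item[{\rm(i)}] If $M\Z^d\cap\intr(6V)=\{0\}$, then there is an orthonormal $M$-wavelet of order $r$ that is $G$-symmetric about the origin. This applies to $M=mI_d$ for every integer $m$ with $|m|\ge3$.
\item[{\rm(ii)}] For every $M$, there is a tight $M$-framelet of order $r$ that is $G$-symmetric about the origin and has $L\le q+3^d-2$ generators.
\end{enumerate}
\end{theo}

Item (i) is false for $m=2$, by \cite{Dau,Han04} or by Theorem~\ref{thm:plane} below. We prepare the proof by moving the center of symmetry to the origin. Given $c$, put
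\[
\bc:=(M-I_d)c,\qquad X:=\Z^d-\bc,\qquad m_w(\go):=q^{-1/2}\sum_{x\in X}w(x)e^{-ix\cdot\go}.
\]
The filters correspond to the sequences $w_0:=\sqrt q\,a(\cdot+\bc)$ and $w_\ell:=\sqrt q\,b_\ell(\cdot+\bc)$ on $X$.

\begin{lem}\label{lem:dict}
The equations \eqref{uep} hold if and only if the $\Lambda$-translates of $w_0,\dots,w_L$ form a normalized tight frame of $l_2(X)$. The function $\phi$ satisfies \eqref{sym} if and only if $X$ and $w_0$ are $G$-invariant. In that case the $\psi_\ell$ satisfy \eqref{sym} if and only if $G$ permutes $w_1,\dots,w_L$ up to signs and $\Lambda$-translations.
\end{lem}

\begin{proof}
The first statement is the polyphase form of \eqref{uep}. The function $\varphi:=\phi(\cdot+c)$ satisfies $\wh\varphi(\go)=\prod_{j\ge1}m_{w_0}(A^{-j}\go)$, and the Fourier transform of $\psi_\ell(\cdot+c)$ is $(m_{w_\ell}\wh\varphi)(A^{-1}\go)$. The other statements follow, since $\wh\varphi$ is entire, $\wh\varphi(0)=1$, and $A$ normalizes $G^\top$.
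\end{proof}

A tight frame will be obtained by projecting an orthonormal basis of a larger space. Let $\Gamma:=\Lambda\rtimes G$ be the group of the maps $x\mapsto Ex+k$ with $E\in G$ and $k\in\Lambda$. A \emph{site set} is a set $S$ with an action of $\Gamma$, finitely many $\Lambda$-orbits, and an equivariant position map $\mathsf p:S\to\R^d$. We write the action as $s\mapsto Es+k$. A $G$-invariant $X$ is an example. For $u,w\in l_0(S)$ and each $\Lambda$-orbit $\gamma\subset S$, define the polyphase component and the bracket product
\[
u_\gamma(\go):=\sum_{s\in\gamma}u(s)e^{-i\mathsf p(s)\cdot\go},\qquad [u,w]:=\sum_\gamma u_\gamma\ol{w_\gamma}.
\]
The bracket is a trigonometric polynomial with frequencies in $\Lambda$. Its coefficients are the inner products of $u$ with the $\Lambda$-translates of $w$. For such a polynomial $\eta$, we let $\eta u$ be the sequence with components $\eta u_\gamma$. On $X$ we have
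\begin{equation}\label{bracket}
[u,w](\go)=\sum_{\xi\in\Lambda^*/2\pi\Z^d}m_u(\go+\xi)\ol{m_w(\go+\xi)}.
\end{equation}

Let $\cI$ be the space of $G$-invariant elements of $l_0(S)$. We call $e\in\cI$ a \emph{unit} if $[e,e]=1$, and we write $y\perp e$ if $[y,e]=0$. Let $\cA$ be the algebra of linear maps of $l_0(S)$ that commute with $\Gamma$. It is closed under adjoints, and we let $\cU$ be its group of orthogonal elements. For $u,w\in\cI$, the operators
\[
u\otimes w:f\mapsto[f,w]u,\qquad u\wedge w:=u\otimes w-w\otimes u
\]
belong to $\cA$. A \emph{curve} will always mean a smooth curve, defined near $t=0$, that stays in a finite-dimensional subspace of $\cA$ or of $\cI$. Let $\ft$ be the set of the velocities $U'(0)$ of curves in $\cU$ with $U(0)=I$. For a unit $e$, put
\[
T_e:=\{y\in\cI:\ y\perp e,\ y\wedge e\in\ft\}.
\]
We call $e$ \emph{flexible} if $T_e$ contains every $y\in\cI$ with $y\perp e$.

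\begin{lem}\label{lem:lie}
\begin{enumerate}
\item[{\rm(i)}] $\ft$ is a Lie algebra, $T_e$ is a vector space, and $UT_e=T_{Ue}$ for $U\in\cU$.
\item[{\rm(ii)}] If $v(t)$ is a curve of units and $v'(0)\perp v(0)$, then $v'(0)\in T_{v(0)}$.
\item[{\rm(iii)}] If $e\perp f$ are units, then $R_\alpha:=\exp(\alpha f\wedge e)\in\cU$ for all $\alpha\in\R$. It maps $e$ to $\cos\alpha\,e+\sin\alpha\,f$ and $f$ to $\cos\alpha\,f-\sin\alpha\,e$, and it fixes every $y$ with $y\perp e$ and $y\perp f$.
\end{enumerate}
\end{lem}

\begin{proof}
Multiplying, reparametrizing and conjugating curves shows that $\ft$ is a vector space invariant under conjugation by $\cU$. For $K'\in\ft$, the curve $U(t)K'U(t)^*$ lies in a finite-dimensional subspace of $\ft$, so its velocity $U'(0)K'-K'U'(0)$ is in $\ft$. Since $U(y\wedge e)U^*=Uy\wedge Ue$, item (i) follows. For (ii), the reflections $H(t):=I-2v(t)\otimes v(t)$ belong to $\cU$, and $H(t)H(0)$ has velocity $2v'(0)\wedge v(0)$. Item (iii) follows from $(f\wedge e)^3=-f\wedge e$.
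\end{proof}

We also need a norm in the frequency domain. Take a $G^\top$-invariant Euclidean norm $|\cdot|_0$ and a number $\lambda>1$ smaller than the moduli of all eigenvalues of $A$. Put $|\go|^2:=\sum_{j\ge0}\lambda^{2j}|A^{-j}\go|_0^2$. This norm is $G^\top$-invariant and satisfies $|A\go|\ge\lambda|\go|$. Define
\begin{equation}\label{F}
\rho(\go):=\operatorname{dist}(\go,2\pi\Z^d),\qquad \rho^*(\go):=\operatorname{dist}(\go,\Lambda^*),\qquad F:=\{\go:\rho(\go)=\rho^*(\go)\}.
\end{equation}

\begin{theo}\label{thm:approx}
Suppose that $X$ is $G$-invariant, $S$ is a site set, and $\iota:l_0(X)\to l_0(S)$ is a linear isometry commuting with $\Gamma$. Let $e_0\in l_0(X)$ and $g_1,\dots,g_L\in l_0(S)$ satisfy the following conditions.
\begin{enumerate}
\item[{\rm(a)}] $e:=\iota e_0$ is a flexible unit, $m_{e_0}(0)>0$, and $m_{e_0}$ has no zero on $F$.
\item[{\rm(b)}] The $\Lambda$-translates of $e,g_1,\dots,g_L$ form an orthonormal basis of $l_2(S)$, and $G$ permutes the $g_\ell$ up to signs and $\Lambda$-translations.
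\end{enumerate}
Then for every $r$ there is $U\in\cU$ such that $w_0:=\iota^*Ue$ and $w_\ell:=\iota^*Ug_\ell$ define a $G$-symmetric tight $M$-framelet of order $r$. If $S=X$ and $\iota=I$, it is an orthonormal $M$-wavelet.
\end{theo}

The proof is given in Appendix~\ref{sec:proof}. In most applications $\bc=0$, the set $S$ contains $\Lambda$ as a $\Gamma$-orbit, $e_0$ and $e$ are the Dirac sequence $\delta_0$, and the $g_\ell$ are Dirac sequences, one in each remaining $\Lambda$-orbit. Then $m_{e_0}$ is constant, and only flexibility has to be checked.

We say that a finite $G$-set $D$ is \emph{covering} if there are compact convex sets $B_s\subset\R^d$, $s\in D$, with nonempty interior, such that for all $s\in D$ and $E\in G$
\begin{equation}\label{cover}
0\in B_s,\qquad B_{Es}=EB_s,\qquad B_s-B_s\subset B:=\bigcup_{s'\in D}(B_{s'}\cup-B_{s'}).
\end{equation}

\begin{pro}\label{pro:cover}
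Let $S$ be a site set containing $\Lambda$ as a $\Gamma$-orbit. Suppose that $S\setminus\Lambda$ contains a covering $G$-set $D$ whose points lie in distinct $\Lambda$-orbits. Then $e=\delta_0$ is flexible.
\end{pro}

\begin{proof}
Let $y\in\cI$ with $y\perp e$. For each $s\in D$ choose $k_s\in\Lambda$ in the interior of the convex cone $\R_+B_s$, in such a way that $k_{Es}=Ek_s$. This can be done by summing over the stabilizer of one point in each $G$-orbit. Replace each $s$ by $s-jk_s$ with $j$ large, keeping the same sets $B_s$. The hypotheses still hold, and now the support of $y$ in the orbit $s+\Lambda$ is contained in $s+(\R_+B_s\cap\Lambda)$.

Put $f:=(\#D)^{-1/2}\sum_{s\in D}\delta_s$. This is a unit with $f\perp e$. For $0<\alpha<\pi/2$ define
\[
\eta:=[y,f],\qquad v:=\cos\alpha\,e+\sin\alpha\,f,\qquad h:=y-\tan\alpha\,\eta e .
\]
Then $v$ is a unit and $h\perp v$. Let $S_0$ be the part of $\{0\}\cup\operatorname{supp}h$ outside $D+\Lambda$. Let $\mathcal H$ be the space of those $u\in\cI$ that are supported in
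\[
S_0\cup\bigcup_{s\in D}\big(s+(NB_s\cap\Lambda)\big).
\]
Let $\mathcal Q$ be the span of the functions $\sum_{E\in G}\cos(Ek\cdot\go)$ with $k\in NB\cap\Lambda$. If $N$ is large, then $v,h\in\mathcal H$. Moreover, $[u,u]\in\mathcal Q$ for all $u\in\mathcal H$. This follows from \eqref{cover}, which also shows that $B$ is a neighborhood of $0$.

The derivative at $v$ of the map $\mathcal H\to\mathcal Q$, $u\mapsto[u,u]$, is $u\mapsto2\operatorname{Re}[u,v]$. We claim that it is onto. Given $k\in NB\cap\Lambda$, we may assume, after changing its sign, that $k\in NB_s$ for some $s\in D$. Then $u:=\sum_{E\in G}\delta_{Es+Ek}$ lies in $\mathcal H$, and
\[
\operatorname{Re}[u,v]=(\#D)^{-1/2}\sin\alpha\sum_{E\in G}\cos(Ek\cdot\go).
\]
This proves the claim. By the implicit function theorem, the units in $\mathcal H$ form a manifold near $v$, and $h$ is tangent to it. Hence $h\in T_v$ by Lemma~\ref{lem:lie}(ii).

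Write $h=(y-\eta f)+\sec\alpha\,\eta(\cos\alpha\,f-\sin\alpha\,e)$, where the first term is orthogonal to $e$ and $f$. Since $R_{-\alpha}v=e$, Lemma~\ref{lem:lie} gives
\[
R_{-\alpha}h=y+(\sec\alpha-1)\eta f\in T_e.
\]
Using two different values of $\alpha$, we conclude that $y\in T_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D:=(\Z^d\cap\intr(3V))\setminus\{0\}$. For $s\in D$, let $B_s$ be the convex hull of $0$ and $C_s:=(s+V)\cap2V$. The point $2s/3$ is interior to $C_s$. Since $C_s$ and $C_s-C_s$ lie in $2V$, so do $B_s$ and $B_s-B_s$. Every point of $\intr(2V)\setminus V$ lies in $s+V$ for some nonzero $s\in\Z^d$, and this $s$ belongs to $\intr(3V)$. So the union of the $B_s$ contains $\intr(2V)\setminus V$. The union is closed and star-shaped, and therefore equals $2V$. Thus $D$ is covering.

Under the hypothesis of (i), the points of $D\cup\{0\}$ are distinct modulo $\Lambda$. By Proposition~\ref{pro:cover}, $\delta_0$ is flexible in $S=X=\Z^d$, and Theorem~\ref{thm:approx} gives the orthonormal wavelet. The hypothesis holds for $M=mI_d$ with $|m|\ge3$ because $\Z^d\cap\intr(2V)=\{0\}$. The case $m=3$ also shows that $\#D\le3^d-1$.

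For (ii), let $S$ be the disjoint union of $X=\Z^d$ and $\Lambda\times D$. Here $\Lambda$ acts on the first factor, $G$ acts on both factors, and $\mathsf p(k,s):=k$. Let $\iota$ be the inclusion. Proposition~\ref{pro:cover} applies to the covering set $\{0\}\times D$, and Theorem~\ref{thm:approx} gives a tight framelet with $q-1+\#D$ generators.
\end{proof}

\begin{example}
For the hexagonal lattice with its full symmetry group and $M=3I_2$, we obtain orthonormal bases of every order with eight wavelets. Up to translation, six of them are rotations of one mirror symmetric function, and the other two are rotations of a function with the symmetry of an equilateral triangle. In the same way, Theorem~\ref{thm:main} gives bases invariant under the Weyl group of any root lattice, for instance $E_8$.
\end{example}

\section{Highly symmetric orthonormal wavelets in dimension two}\label{sec:plane}

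In this section $d=2$ and $G$ contains a rotation of order at least three. We identify $\R^2$ with $\C$ so that $G$ acts by isometries and $\Z^2$ becomes the square lattice $\cO=\Z[i]$ or the hexagonal lattice $\cO=\Z[\zeta]$, where $\zeta=e^{2\pi i/3}$. Then $G$ is a rotation group $C_n$ or a dihedral group $D_n$ of order $2n$. On the square lattice $n=4$, and on the hexagonal lattice $n\in\{3,6\}$.

A compatible $M$ normalizes $C_n$, so it has the form $z\mapsto\beta z$ or $z\mapsto\beta\bar z$ with $\beta\in\cO$. Hence $\Lambda=\beta\cO$ and $q=|\beta|^2$. The values of $q$ below $5$ are $2$ and $4$ on the square lattice, and $3$ and $4$ on the hexagonal lattice. There are two groups $D_3$, containing $z\mapsto\bar z$ and $z\mapsto-\bar z$ respectively. A dilation with $q=3$ interchanges them, so it is compatible with neither.

\begin{theo}\label{thm:plane}
Let $G$ be as above and let $M$ be compatible with $G$. Then $G$-symmetric orthonormal $M$-wavelets of every order exist if and only if $(q,G)$ is none of
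\begin{equation}\label{six}
(2,C_4),\quad(2,D_4),\quad(3,D_6),\quad(4,D_4),\quad(4,C_6),\quad(4,D_6).
\end{equation}
In these six cases, no orthonormal filter has a continuous refinable function that is $G$-symmetric about some point.
\end{theo}

Thus the obstruction occurs only for the classical quincunx, $\sqrt3$ and dyadic refinements. The negative statements on the square lattice are known \cite{CD,Han04}; we include a short proof that covers all six cases.

\begin{proof}
We first note some covering sets. Let $D$ be a $G$-invariant set that is the vertex set of a square, an equilateral triangle or a regular hexagon centered at $0$. Then $D$ is covering. For a square, let $B_s$ be the square with diagonal $[0,s]$; then $B_s-B_s=B$. In the other two cases, let $B_s$ be the sector of the unit disc with opening $\pi/3$ that is bisected by the ray through $s$. It has diameter $1$, and $B$ is the unit disc.

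For existence we apply Theorem~\ref{thm:approx} with $S=X$. In the first three of the following cases, $X=\cO$ and $e=\delta_0$.

\emph{Case 1: $q\ge5$.} The roots of unity in $\cO$ form a covering set. They are nonzero and distinct modulo $\Lambda$, because $|\beta|>2$. So Proposition~\ref{pro:cover} applies.

\emph{Case 2: $q=4$ and $G$ is $C_3$ or $D_3$.} Take $D=\{s,\zeta s,\zeta^2s\}$, where $s=\sqrt{-3}$ if $G$ contains $z\mapsto-\bar z$, and $s=1$ otherwise. This set is $G$-invariant and represents the three nonzero classes modulo $2\cO$. Again Proposition~\ref{pro:cover} applies.

\emph{Case 3: $q=3$ and $G$ is $C_3$ or $C_6$.} It suffices to treat $C_6$, which is compatible with $M$. The cosets of $\Lambda=\sqrt{-3}\,\cO$ are represented by $0$, $1$ and $-1$. They are fixed by $\zeta$, and the last two are interchanged by $-I$. Fix $x\in1+\Lambda$ and put
\[
z_j:=e^{-i(\zeta^jx)\cdot\go},\qquad p:=z_0+z_1+z_2,\qquad \Delta:=(z_0-z_1)(z_1-z_2)(z_2-z_0).
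\]
Here $\zeta^jx$ is regarded as a vector in $\R^2$. Since $z_0z_1z_2=1$, the $z_j$ are the roots of $z^3-pz^2+\bar pz-1$, and $\ol\Delta=-\Delta$. The formula for the discriminant gives
\[
|\Delta|^2=27-18|p|^2+4(p^3+\bar p^3)-|p|^4 .
\]
For $|t|<1$ define
\[
f:=\frac{8-9t^2}{\sqrt{1-t^2}}-t^2\sqrt{1-t^2}\,|p|^2+t^2\Delta,\qquad g:=4tp-t^3\bar p^2 .
\]
Both are $C_3$-invariant exponential sums with real coefficients. The frequencies of $f$ lie in $\Lambda$, and those of $g$ lie in $1+\Lambda$. We have
\begin{align*}
|f|^2&=\frac{(8-9t^2)^2}{1-t^2}-2t^2(8-9t^2)|p|^2+t^4(1-t^2)|p|^4+t^4|\Delta|^2,\\
|g|^2&=16t^2|p|^2-4t^4(p^3+\bar p^3)+t^6|p|^4.
\end{align*}
Hence $|f|^2+|g|^2=C(t):=(8-9t^2)^2/(1-t^2)+27t^4$, which does not depend on $\go$. It follows that the polyphase components
\[
C(t)^{-1}\big(|f|^2-|g|^2,\ \sqrt2\,fg,\ \sqrt2\,\ol{fg}\big)
\]
define a curve of $C_6$-invariant units. It passes through $\delta_0$ at $t=0$, with velocity $(0,p,\bar p)/\sqrt2$. By Lemma~\ref{lem:lie}(ii), $T_e$ contains the indicator function of the $C_6$-orbit of $x$. As $x$ varies, these functions span $\{y\in\cI:y\perp e\}$. So $e$ is flexible.

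\emph{Case 4: $q=4$ and $G=C_4$.} Here we take $X=\Z^2+(\frac12,\frac12)$. The group $\Gamma$ acts simply transitively on $X$. Therefore $\cA$ is isomorphic to the group algebra $\R[\Gamma]$, with the adjoint given by inversion. Its skew elements are spanned by the elements $\langle g\rangle:=g-g^{-1}$, $g\in\Gamma$. We show that all of these lie in $\ft$.

For a half-turn, $\langle g\rangle=0$. For a quarter-turn, $\exp(t\langle g\rangle)$ is a curve in $\cU$, since $g$ has finite order. Now let $h(z)=iz$ and $g(z)=iz+k$ with $k\in\Lambda$, and let $\tau_k$ denote translation by $k$. Since $gh$ and $hg$ are involutions,
\[
\langle h\rangle\langle g\rangle-\langle g\rangle\langle h\rangle=\langle gh^{-1}\rangle+\langle g^{-1}h\rangle=\langle\tau_k\rangle+\langle\tau_{ik}\rangle\in\ft .
\]
Replacing $k$ by $ik$ gives $\langle\tau_{ik}\rangle-\langle\tau_k\rangle\in\ft$, and so $\langle\tau_k\rangle\in\ft$. Thus every unit is flexible.

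Let $e,g_1,g_2,g_3$ be the four normalized Haar sequences on the points $(\pm\frac12,\pm\frac12)$, with $e$ the positive one. They satisfy condition (b) of Theorem~\ref{thm:approx}. Condition (a) holds because
\begin{equation}\label{haar}
m_e(\go)=\cos(\go_1/2)\cos(\go_2/2),\qquad F=[-\pi/2,\pi/2]^2+2\pi\Z^2 .
\end{equation}
This completes the proof of existence.

Now let $(q,G)$ be in \eqref{six}, and suppose that an orthonormal filter has a $G$-symmetric refinable function. By Lemma~\ref{lem:dict} and \eqref{bracket}, $u:=w_0$ is a unit on $X$ with $m_u(0)=1$. Since $X$ is $G$-invariant, $X=\cO$ if $G\supset C_6$. If $G\supset C_4$, then $X=\Z^2$ or $X=\Z^2+(\frac12,\frac12)$.

Suppose first that an involution $E\in G$, $E\ne I$, fixes every $\Lambda$-orbit in $X$. Then $u_\gamma(E^\top\go)=u_\gamma(\go)$ for all $\gamma$. The identity $\sum_\gamma u_\gamma(\go)u_\gamma(-\go)=1$ holds for all $\go\in\C^2$. Take $\go=\go_++it\go_-$, where $t$ and $\go_\pm$ are real and $E^\top\go_\pm=\pm\go_\pm$. Then $E^\top\go=\bar\go$, so that
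\[
u_\gamma(-\go)=\ol{u_\gamma(\bar\go)}=\ol{u_\gamma(\go)}.
\]
Hence $|u_\gamma(\go)|\le1$. A bounded linear combination of real exponentials in $t$ is constant. So $u_\gamma$ is constant in the direction $\go_-$, which means that $u$ is supported in the fixed space of $E$. By rotational symmetry, $u=\pm\delta_0$. This contradicts $m_u(0)=1$.

For $(3,D_6)$, complex conjugation is such an involution. In the other cases $E=-I$ works, unless $(q,G)=(4,D_4)$ and $X=\Z^2+(\frac12,\frac12)$. In this last case the reflections in the axes show that the four components $u_\gamma(t,0)$ have equal modulus. Each is therefore a monomial of modulus $\frac12$, and $m_u(t,0)=\cos\nu t$ with $\nu\in\frac12+\Z$. Since $M\in2D_4$, we obtain
\[
\wh\varphi(t,0)=\prod_{j\ge1}\cos(2^{-j}\nu t)=\frac{\sin\nu t}{\nu t}.
\]
So $\int\varphi(x_1,x_2)\,dx_2$ is a nonzero multiple of the indicator function of an interval, and $\varphi$ is not continuous.
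\end{proof}

\section{Fully symmetric tight framelets with the minimum number of generators}\label{sec:tight}

We turn to the cases \eqref{six}. A system that is $D_n$-symmetric is also $C_n$-symmetric, so we consider the dihedral groups.

\begin{theo}\label{thm:tight}
\begin{enumerate}
\item[{\rm(i)}] Let $(q,G)$ be $(2,D_4)$, $(4,D_4)$, $(3,D_6)$ or $(4,D_6)$, and write $G=D_n$. For every $r$ there is a $G$-symmetric tight $M$-framelet of order $r$ with $n$ generators, which are the $n$ rotations of one function.
\item[{\rm(ii)}] For $G=D_4$ and $q\in\{2,4\}$, every $G$-symmetric tight $M$-framelet of order $2$ has at least four generators.
\end{enumerate}
\end{theo}

In the quincunx case we prove more than (ii): a $D_4$-symmetric tight framelet with at most three generators cannot have two vanishing moments, whatever its smoothness. One step uses a $2$-adic absolute value on $\R$, a device familiar from Monsky's theorem \cite{Mon}.

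\begin{proof}
(i) Suppose first that $(q,G)\ne(4,D_4)$. Let $X=\cO$, and let $D$ be the set of its $n$ roots of unity. Let $S$ be the disjoint union of $\Lambda$ and $\Lambda\times D$, with $\mathsf p(k):=k$ and $\mathsf p(k,s):=k+s$. The set $D$ is disjoint from $\Lambda$ and meets every other coset. So $\mathsf p$ maps $S$ onto $X$, and $\mathsf p^{-1}(0)$ is the single site $0\in\Lambda$. Define $\iota\delta_x$ to be the indicator function of $\mathsf p^{-1}(x)$, normalized in $l_2(S)$. By Proposition~\ref{pro:cover}, $\iota\delta_0=\delta_0$ is flexible. Apply Theorem~\ref{thm:approx} with $g_s=\delta_{(0,s)}$, $s\in D$.

For $(4,D_4)$, let $X=\Z^2+(\frac12,\frac12)$ and $S=\Lambda\cup X$, let $\iota$ be the inclusion, and let $D=\{(\pm\frac12,\pm\frac12)\}$. By Proposition~\ref{pro:cover}, $\delta_0$ is flexible. Let $e:=\frac12\sum_{s\in D}\delta_s$ and $R:=\exp(\frac\pi2\,e\wedge\delta_0)$. Then $e=R\delta_0$ is flexible by Lemma~\ref{lem:lie}, and it satisfies \eqref{haar}. Apply Theorem~\ref{thm:approx} with $g_s=R\delta_s$, $s\in D$. In both constructions the rotations permute the $g_s$ transitively, and hence also the generators.

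(ii) If $q=4$ and $L\le3$, the filter $a$ is orthonormal, which Theorem~\ref{thm:plane} excludes. So let $q=2$ and $L\le3$. Choose coordinates in which $\Lambda=\Z^2$ and $D_4$ has its usual form. Then $X$ is one of
\[
X_1=\Z^2\cup\big(\Z^2+(\tfrac12,\tfrac12)\big),\qquad X_2=\big(\Z^2+(\tfrac12,0)\big)\cup\big(\Z^2+(0,\tfrac12)\big).
\]
By Lemma~\ref{lem:dict} and \eqref{uep},
\begin{equation}\label{parseval}
\sum_{\ell=0}^L|m_{w_\ell}|^2=1,\qquad \sum_{\ell=0}^L(w_\ell)_\gamma\ol{(w_\ell)_{\gamma'}}=\begin{cases}1,&\gamma=\gamma',\\0,&\gamma\ne\gamma'.\end{cases}
\end{equation}

\emph{Step 1: the symmetry types.} Discard zero generators, and merge generators that agree up to sign and translation into one rescaled generator. Then $G$ acts on the set of generators, taken up to sign and translation, with orbits of size $1$ or $2$. Every stabilizer contains $-I$. So each $w_\ell$ is even or odd about a unique center $p_\ell\in\frac12\Z^2$.

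If all the $w_\ell$ were even, the first identity in \eqref{parseval} would express $1$ as a sum of squares of real cosine sums. These sums are also real for imaginary $\go$. So $m_{w_0}$ would be bounded there, hence constant. This is impossible, since $m_{w_0}(0)=1$ and $m_{w_0}$ vanishes on $\Lambda^*\setminus2\pi\Z^2$ (in the original coordinates).

Thus some generator is odd, and we call it $w_2$. A sequence that a quarter-turn maps to plus or minus itself is even. So the orbit of $w_2$ has a second element $w_3$. There is at most one more generator $w_1$, and we put $w_1=0$ if there is none.

The stabilizer of $w_2$ is generated either by the reflections in the axes or by those in the diagonals. In the second case $p_2\in X_1$, and we may take $w_3$ to be the mirror image of $w_2$ in the vertical line through $p_2$. We then replace $w_2,w_3$ by $(w_2\pm w_3)/\sqrt2$, which preserves \eqref{parseval}. So in both cases we may assume the following. About its center, $w_2$ is odd in the first variable and even in the second, and $w_3$ is obtained from $w_2$ by interchanging the variables.

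Each coset in $X$ is symmetric about $p_2$ and $p_3$. Hence all polyphase components of $w_2$ and $w_3$ vanish at $\go=0$. Those of $w_0$ are $(1,1)/\sqrt2$ there, so by \eqref{parseval} those of $w_1$ are $\pm(1,-1)/\sqrt2$. In particular $w_1\neq0$. Since $G$ fixes $w_1$ up to sign and translation, we may take $p_1=(0,0)$ or $p_1=(\frac12,\frac12)$. Each element of $D_4$, acting about $p_1$, maps $w_1$ to $\pm w_1$.

\emph{Step 2: $X=X_2$.} Interchanging the variables exchanges the two cosets, so it changes the sign of $w_1$. Thus $m_{w_1}(t,t)=0$. Also $|m_{w_2}(t,t)|=|m_{w_3}(t,t)|$, and $w_2$ is odd. So \eqref{parseval} gives
\[
m_{w_0}(t,t)^2+\sigma(t)^2=1
\]
with a real sine sum $\sigma$. The exponential sum $m_{w_0}(t,t)+i\sigma(t)$ has modulus one, and is therefore a monomial. Hence $m_{w_0}(t,t)=\cos\nu t$ with $\nu\in\frac12+\Z$. Two vanishing moments would give $1-|m_{w_0}(t,t)|^2=O(t^4)$, which is false.

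\emph{Step 3: $X=X_1$.} Now $w_1$ is even in each variable, since its sums over the cosets are nonzero. Put $x:=\cos^2(\go_1/2)$ and $y:=\cos^2(\go_2/2)$. In one variable, the squared modulus of the symbol of an even sequence is $P(x)^2$ on $\Z$ and $xP(x)^2$ on $\frac12+\Z$, where $P$ is a real polynomial. For an odd sequence it is $x(1-x)P(x)^2$ on $\Z$ and $(1-x)P(x)^2$ on $\frac12+\Z$. Applying this in each variable, we find for either coset $\gamma$ that
\[
|(w_2)_\gamma|^2=W(x,y)P_2^2,\qquad |(w_3)_\gamma|^2=W(y,x)P_3^2,
\]
where $P_2,P_3\in\R[x,y]$ and $W(x,y)$ is one of
\begin{equation}\label{weights}
x(1-x),\qquad x(1-x)y,\qquad 1-x,\qquad(1-x)y .
\end{equation}

Suppose that $p_1=(0,0)$. For $\gamma=\Z^2+(\frac12,\frac12)$, the second identity in \eqref{parseval} becomes a polynomial identity
\[
xyP_0^2+xyP_1^2+W(x,y)P_2^2+W(y,x)P_3^2=1,\qquad P_0(1,1)^2=\tfrac12 .
\]
Setting $x=y=0$ forces $W=1-x$. Then all four terms are nonnegative for $x,y<0$. So $xyP_0^2$ is bounded on a quadrant, and $P_0=0$. This is a contradiction.

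Suppose that $p_1=(\frac12,\frac12)$. For $\gamma=\Z^2$ we obtain
\begin{equation}\label{form}
P_0^2+xyP_1^2+W(x,y)P_2^2+W(y,x)P_3^2=1,\qquad P_0(1,1)^2=\tfrac12 .
\end{equation}
Extend the $2$-adic absolute value $|\cdot|_2$ from $\mathbb Q$ to $\R$, and let $\Bbbk$ be the residue field, which has characteristic two. The field $\Bbbk(x,y)$ has the basis $1,x,y,xy$ over $\mathbb K:=\Bbbk(x^2,y^2)$, and all its squares lie in $\mathbb K$. Modulo $\mathbb K+\mathbb Kxy$, the four polynomials in \eqref{weights} are congruent to $x$, $x^2y$, $x$ and $y$ respectively. So in every case
\[
1,\quad xy,\quad W(x,y),\quad W(y,x)
\]
are linearly independent over $\mathbb K$.

Let $\kappa$ be a coefficient of $P_0,\dots,P_3$ with the largest $2$-adic absolute value. If $|\kappa|_2>1$, then dividing \eqref{form} by $\kappa^2$ and passing to $\Bbbk$ gives a nontrivial linear relation over $\mathbb K$ among these four elements. Hence $|\kappa|_2\le1$, and so $|P_0(1,1)|_2\le1$. This contradicts $|P_0(1,1)|_2^2=|\frac12|_2=2$.
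\end{proof}

\begin{example}
The four tensor product Haar filters on $\{0,1\}^2$, with coefficients $\pm\frac14$, satisfy \eqref{uep} for the quincunx dilation. Up to shifts, this is \cite[Example~2.1]{HJSZ}. They give a $D_4$-symmetric tight framelet with three generators and one vanishing moment. By Theorem~\ref{thm:tight} and its proof, a second vanishing moment requires a fourth generator, and four generators suffice for every order.
\end{example}

We have not determined the minimum number of generators in the hexagonal cases of \eqref{six}, nor have we classified the groups that admit dyadic symmetric orthonormal wavelets when $d\ge3$.

\appendix
\section{Proof of Theorem~\ref{thm:approx}}\label{sec:proof}

The notation of Section~\ref{sec:general} extends to rapidly decreasing real sequences, whose polyphase components are smooth. An element of $\cA$ acts on the vector of polyphase components by a matrix function of $\go$. For vector and matrix functions, put
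\[
\|K\|_n:=\sup_{\go\in\R^d}\sum_{|\mu|\le n}\|\partial^\mu K(\go)\|/\mu! .
\]
This norm is submultiplicative. A statement $f=O(|\go|^n)$ means that all derivatives of $f$ of order less than $n$ vanish at $0$.

From \eqref{F} and $|A\go|\ge\lambda|\go|$ we have
\begin{equation}\label{contract}
\rho^*(\go)\le\lambda^{-1}\rho(A\go).
\end{equation}
Fix $\kappa$ with $1<\kappa<\lambda$. Put $\tau:=\kappa/\lambda$ and $\sigma:=\log(1/\tau)/\log\|A\|>0$, where $\|A\|$ is the operator norm for $|\cdot|$. Fix an integer $n\ge2r$ with $n\sigma>d+r$.

\emph{Step 1: a smooth filter.} The set $F$ is closed and contains a neighborhood of $2\pi\Z^d$. Every coset $\go+\Lambda^*$ meets $F$. The set
\[
\Omega:=\{\go:\rho(\go)<\kappa\rho^*(\go)\}\cup2\pi\Z^d
\]
is an open neighborhood of $F$ that contains no point of $\Lambda^*\setminus2\pi\Z^d$. Choose a smooth, even, $2\pi\Z^d$-periodic and $G^\top$-invariant function $\theta\ge0$ that is positive on $F$ and has its support in $\Omega$. Define
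\[
\Theta(\go):=\Big(\sum_{\xi\in\Lambda^*/2\pi\Z^d}|(\theta m_{e_0})(\go+\xi)|^2\Big)^{1/2},\qquad m:=\theta m_{e_0}/\Theta .
\]
By (a), $\Theta>0$. Thus $m=m_{v_0}$ for a rapidly decreasing, real and $G$-invariant sequence $v_0$ on $X$. We have $m(0)=1$, and $|m|=1$ near $0$. Moreover, $m$ has no zero on $F$, vanishes outside $\Omega$, and vanishes near $\Lambda^*\setminus2\pi\Z^d$. Put $v:=\iota v_0$. By \eqref{bracket},
\[
[v,v]=1,\qquad [v,e]=\Theta^{-1}\sum_\xi(\theta|m_{e_0}|^2)(\cdot+\xi)>0 .
\]

\emph{Step 2: approximation with interpolation.} We claim that for every $\varepsilon>0$ there is $U\in\cU$ such that
\begin{equation}\label{claim}
\|Ue-v\|_n<\varepsilon,\qquad Ue=\chi v+O(|\go|^n),\quad\text{where }\chi:=[Ue,e]/[v,e].
\end{equation}

Let $\cY$ be the space of rapidly decreasing, real, $G$-invariant sequences $z$ on $S$ with $z\perp e$. For a sequence $u$ of the same kind such that $[u,e]$ has no zero, put $\Pi(u):=u/[u,e]-e\in\cY$. For $z\in\cY$, write $|z|:=[z,z]^{1/2}$ and
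\[
y(z):=\frac{\arctan|z|}{|z|}\,z\in\cY,\qquad v(z):=\exp(y(z)\wedge e)\,e=\frac{e+z}{\sqrt{1+|z|^2}} .
\]
The scalar factor in $y(z)$ is a smooth function of $[z,z]$. The last equality is the formula for a plane rotation at each $\go$. Clearly $\Pi(v(z))=z$. Since $[v,e]>0$, we also have $v=v(z_0)$ with $z_0:=\Pi(v)$.

Let $Jz$ be the vector of the Taylor polynomials at $0$, of degree less than $n$, of the components of $z$. Choose a finite-dimensional subspace $\mathcal P\subset\cY$ that $J$ maps isomorphically onto $J\cY$. Let $\mathcal B\subset\mathcal P$ be a closed ball about $0$, so small that $\|v(z_0+p)-v\|_n<\varepsilon/2$ for all $p\in\mathcal B$.

The sequences $y(z_0+p)$ depend continuously on $p\in\mathcal B$ and decrease rapidly, uniformly in $p$. Truncate them to a large finite $G$-invariant set of sites, and then apply the projection $y\mapsto y-[y,e]e$. In this way we approximate $y(z_0+p)$ in $\|\cdot\|_n$, uniformly on $\mathcal B$, by a finite sum $\sum_jt_j(p)y_j$. Here the $t_j$ are continuous real functions, $y_j\in\cI$, and $y_j\perp e$.

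Since $e$ is flexible, there are curves $U_j(t)$ in $\cU$ with $U_j(0)=I$ and $U_j'(0)=y_j\wedge e$. By the Lie product formula in the Banach algebra defined by $\|\cdot\|_n$,
\[
U_p:=\Big(\prod_jU_j\big(t_j(p)/N\big)\Big)^N\longrightarrow\exp\Big(\sum_jt_j(p)\,y_j\wedge e\Big)\qquad(N\to\infty),
\]
uniformly on $\mathcal B$. So we have continuous families $U_p\in\cU$ for which $U_pe$ is as close to $v(z_0+p)$ as we wish, uniformly on $\mathcal B$. In particular, we can arrange that $\|U_pe-v\|_n<\varepsilon$, and that the continuous map
\[
p\longmapsto p-(J|_{\mathcal P})^{-1}J\big(\Pi(U_pe)-z_0\big)
\]
sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $p$. For $U:=U_p$ this means that $\Pi(Ue)=\Pi(v)+O(|\go|^n)$, which proves \eqref{claim}.

\emph{Step 3: the filter bank.} Let $w_0:=\iota^*Ue$ and $w_\ell:=\iota^*Ug_\ell$. By (b), their $\Lambda$-translates are the image of an orthonormal basis under the adjoint of an isometry. So they form a normalized tight frame of $l_2(X)$, and $|m_{w_0}|\le1$. They have the symmetry required in Lemma~\ref{lem:dict}, because $U$ and $\iota^*$ commute with $\Gamma$.

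In what follows, $C$ denotes constants that do not depend on $\varepsilon$. Since $\iota^*v=v_0$, we obtain from \eqref{claim} that $\|m_{w_0}-m\|_n\le C\varepsilon$ and $w_0=\chi v_0+O(|\go|^n)$. For $\xi\in\Lambda^*$, the function $e^{-ix\cdot\xi}$ is constant on each $\Lambda$-orbit in $X$. Hence
\begin{equation}\label{jets}
m_{w_0}(\go+\xi)=\chi(\go)\,m(\go+\xi)+O(|\go|^n),\qquad\xi\in\Lambda^* .
\end{equation}
As $Ue$ and $v$ both have bracket square $1$, we have $|\chi|^2=1+O(|\go|^n)$. The number $\chi(0)$ is real and close to $1$ for small $\varepsilon$, so $\chi(0)=1$.

By \eqref{jets}, $m_{w_0}(0)=1$, and $m_{w_0}$ vanishes to order $n$ on $\Lambda^*\setminus2\pi\Z^d$. Also
\[
\sum_{\ell\ge1}|m_{w_\ell}|^2=1-|m_{w_0}|^2=O(|\go|^n).
\]
We therefore have a $G$-symmetric tight framelet with at least $n/2\ge r$ vanishing moments.

\emph{Step 4: smoothness.} We show that, for small $\varepsilon$,
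\begin{equation}\label{lyap}
|m_{w_0}(\go)|\,\rho(\go)^n\le\tau^n\rho(A\go)^n,\qquad\go\in\R^d .
\end{equation}
For $\go\in\Omega$ this follows from $|m_{w_0}|\le1$ and \eqref{contract}. Let $\go\notin\Omega$, and let $\xi$ be a nearest point of $\Lambda^*$. Since $\go\notin F$, we have $\xi\notin2\pi\Z^d$. The function $m_{w_0}-m$ vanishes to order $n$ at $\xi$, and $m(\go)=0$. By Taylor's formula and \eqref{contract},
\[
|m_{w_0}(\go)|\le C\varepsilon\rho^*(\go)^n\le C\varepsilon\rho(A\go)^n.
\]
Since $\rho$ is bounded, \eqref{lyap} follows when $\varepsilon$ is small.

Choose $r_0>0$ such that $\rho(\go)=|\go|$ for $|\go|\le r_0$. For $|\go|>r_0$, let $k$ be the least positive integer with $|A^{-k}\go|\le r_0$. Then $\rho(A^{-k}\go)\ge r_0/\|A\|$ and $|\go|\le r_0\|A\|^k$. Iterating \eqref{lyap}, we obtain
\[
|\wh\varphi(\go)|\le\prod_{j=1}^k|m_{w_0}(A^{-j}\go)|\le\tau^{nk}\frac{\rho(\go)^n}{\rho(A^{-k}\go)^n}\le C|\go|^{-n\sigma}.
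\]
Since $n\sigma>d+r$, the function $\phi$ is in $C^r(\R^d)$, and so are the $\psi_\ell$.

\emph{Step 5: orthonormality.} Let $S=X$ and $\iota=I$. We use the usual maximum principle for the transfer operator. The function $\Phi(\go):=\sum_{k\in\Z^d}|\wh\varphi(\go+2\pi k)|^2$ is continuous and periodic. The zeros of $m_{w_0}$ on $\Lambda^*\setminus2\pi\Z^d$ give $\Phi(0)=1$. Since $w_0$ is a unit,
\[
\Phi(A\go)-1=\sum_{\xi\in\Lambda^*/2\pi\Z^d}|m_{w_0}(\go+\xi)|^2\big(\Phi(\go+\xi)-1\big),
\]
where the weights add up to one.

Among the points at which $|\Phi-1|$ is maximal, choose $\go'$ with the smallest value of $\rho$. Pick $\go''\in F\cap(A^{-1}\go'+\Lambda^*)$. For small $\varepsilon$, the function $m_{w_0}$ has no zero on $F$. So $|\Phi-1|$ is also maximal at $\go''$. By \eqref{contract}, $\rho(\go'')\le\rho(\go')/\lambda$. Hence $\rho(\go')=0$, and $\Phi\equiv1$.

Thus the integer shifts of $\phi$ are orthonormal, and $\|\psi_\ell\|_{L_2}=\|w_\ell\|_{l_2}=1$. A normalized tight frame of vectors of norm one is an orthonormal basis. This completes the proof.\qed

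\end{document}
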